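\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf 1}
\begin{document}

\title{Homogeneous and inhomogeneous limit cycles in networks of any size:\\ Proof of the transition induced by local filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two identical oscillators with filtered self-feedback can pass continuously from a homogeneous to an inhomogeneous limit cycle. This transition has been known from numerical continuation and experiment. We prove it for Stuart-Landau oscillators in the regime where it occurs at strong coupling, for low-pass and all-pass filters, and extend it to networks. For $N$ mean-field coupled oscillators we derive the threshold, prove that $2^N-2$ stable inhomogeneous cycles coexist below it, and show that those with cluster sizes between $N/3$ and $2N/3$ stay stable until they merge with the homogeneous cycle. With a weak mean field the transition occurs at every low-pass cut-off frequency, so the lower bound proposed earlier is not necessary. On every connected undirected network with unequal weighted degrees the threshold splits into a cascade, inside which stable cycles have both centered and shifted nodes. We also prove the existence of attracting amplitude chimeras in a network of equivalent nodes.
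\end{abstract}

\maketitle

\section{Introduction}

Spontaneous symmetry breaking is one of the basic collective effects in coupled oscillators. Among steady states its best known form is the transition from amplitude death to oscillation death (OD) \cite{koseska}. A low-pass filter (LPF) in the self-feedback path can restore oscillation from both states \cite{zou17}. Banerjee \emph{et al.}\ \cite{banerjee} found that the restored oscillation has a symmetry-breaking transition of its own. For two mean-field coupled oscillators with an LPF or an all-pass filter (APF), OD gives way to an inhomogeneous limit cycle (IHLC), in which the oscillators have different centers. At stronger coupling the IHLC merges with a homogeneous limit cycle (HLC) in a pitchfork bifurcation of limit cycles (PBLC). Those authors derived the bifurcation curves of the steady states. They obtained the cycles, their stability and the PBLC by numerical continuation, and observed the transition in a circuit. They also proposed a lower bound on the cut-off frequency as the condition for the transition, and asked how it extends to networks and relates to amplitude chimeras.

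Later work on filtered coupling treated quenching and revival \cite{zou19,kumar}, birhythmicity \cite{biswas}, and the suppression of chimeras \cite{suppress}. Amplitude chimeras, in which centered and shifted oscillators coexist, were first found as transients \cite{zakharova,tumash}. Stable or very long-lived ones have since been reported on the basis of simulations and computed Floquet multipliers \cite{premalatha,sathiyadevi,rayleigh}, and related patterns on disordered networks have been attributed to localized linear modes \cite{qian}. Symmetry breaking of oscillations has been analyzed in other settings, including clustering under rotationally invariant coupling \cite{kemeth} and canards in slow-fast pairs \cite{vo}. To our knowledge there is no proof of the filtering-induced transition and no formula for its threshold, even for two oscillators.

In this paper we give both, and we treat networks of any size. At strong coupling the filter generates a fast collective oscillation. Each oscillator then has a slow variable in a double-well potential, and the wells merge as the fast amplitude grows. The same effect of an \emph{external} fast force is familiar from vibrational resonance \cite{landa}. Here the amplitude is determined self-consistently, and the averaged equations have a Lyapunov function. Averaging alone does not settle the PBLC, because it makes $N$ Floquet exponents vanish together. We resolve this degeneracy in the full equations.

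\section{Effect of local filtering in mean-field coupled Stuart-Landau oscillators}

\subsection{Model and bifurcation scenario}

We consider $N\ge2$ oscillators $Z_j=x_j+iy_j$ with frequency $\omega>0$:
\begin{subequations}\label{model}
\begin{align}
\dot Z_j&=(1+i\omega-|Z_j|^2)Z_j+\epsilon\,[\,Q(Wx)_j-U_j\,],\\
\dot S_j&=\alpha(x_j-S_j),\qquad U_j=(1+\beta)S_j-\beta x_j .
\end{align}
\end{subequations}
Here $\beta=0$ gives the LPF, $\beta=1$ gives the APF, and $\alpha$ is the cut-off frequency. The matrix $W$ is symmetric, nonnegative and irreducible, and is scaled to have largest eigenvalue $1$. We put $L=I-W$. An overline denotes the average over nodes, and $v$ is the positive vector with $Wv=v$ and $\overline{v^2}=1$. Mean-field coupling means $W_{jk}=1/N$, so that $v=\one$. For $N=2$ it is the model of Ref.~\cite{banerjee}.

We vary $\epsilon$ at fixed $\alpha$ and $Q$, and define
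\begin{equation}
\mu=(Q+\beta)\epsilon-\alpha,\qquad \kappa=Q\epsilon,\qquad \Omega=\sqrt{\alpha\epsilon(1-Q)} .
\end{equation}
A subscript $0$ on a parameter denotes its value at $\mu=0$; thus $\epsilon_0=\alpha/(Q+\beta)$. Fix any constants $k>0$, $Q_m<1$ and $M>1$, and let
\begin{equation}\label{range}
0<Q\le Q_m,\qquad \kappa_0\ge k,\qquad -k/2\le\mu\le M .
\end{equation}
``For large $\epsilon_0$'' means for all parameters in \eqref{range} with $\epsilon_0\ge E$, where $E$ depends only on $W$, $\omega$ and the fixed constants. The symbols $O$ and $o$ refer to $\epsilon_0\to\infty$ and are uniform in \eqref{range}. Two cases included are
\begin{enumerate}
\item[(a)] either filter, with $Q$ fixed and $\alpha\to\infty$;
\item[(b)] the LPF, with any fixed $\alpha>0$ and $Q\to0$.
\end{enumerate}
``Stable'' means exponentially stable, up to a time shift, in the full $3N$-dimensional phase space. The HLC is a synchronous cycle of period $T$ with $Z_j(t+T/2)=-Z_j(t)$. We write $\theta$ for the phase of a cycle.

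\begin{theorem}\label{thm1}
Consider mean-field coupling, and fix $0<\eta<1/4$ and $R>0$. For large $\epsilon_0$ the following hold.

(i) \emph{OD and IHLC.} For every pattern $s\in\{\pm1\}^N$ there is a steady state $Z_j=is_j+o(1)$. It is stable up to a supercritical Hopf bifurcation at $\mu_H(s)=o(1)$. The cycle born there continues as a stable cycle up to $\mu=\frac12-\eta$, and for $\mu\ge\eta$
\begin{equation}\label{ihlc}
x_j=2\sqrt\mu\,\cos\theta+o(1),\qquad y_j=s_j\sqrt{1-2\mu}+o(1).
\end{equation}
The $2^N-2$ nonconstant patterns give OD states and IHLCs.

(ii) \emph{HLC.} For $\eta\le\mu\le M$ there is an HLC with $x_j=\sqrt{4(1+\mu)/3}\,\cos\theta+o(1)$ and $y_j=o(1)$. It is unstable for $\mu<\mu_P$ and stable for $\mu>\mu_P$, where the threshold satisfies
\begin{equation}\label{pblc}
\mu_P=(Q+\beta)\epsilon-\alpha=\frac12-\frac{3\omega^2}{2\epsilon}-\frac{\omega^2-3/8}{\epsilon(1-Q)}+O\!\left(\frac1{\alpha\epsilon}\right).
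\end{equation}

(iii) \emph{Continuous transition.} Let $s$ have $n$ positive entries. If $N/3<n<2N/3$, the branch in (i) is continuous and stable on the whole interval $\mu_H<\mu<\mu_P$. It merges with the HLC at $\mu_P$, and its distance from the HLC is of order $\sqrt{\mu_P-\mu}$. If $0<n<N/3$ or $2N/3<n<N$, no branch of stable cycles with two synchronous clusters of sizes $n$ and $N-n$ ends on the HLC at $\mu_P$.

(iv) \emph{No other attractors.} Let $\eta\le\mu\le M$, $|\mu-\frac12|\ge\eta$ and $\kappa-\mu\ge1+\eta$. Every solution that starts in the ball $|(w,y)|\le R$, with $w$ defined in \eqref{w}, converges to a steady state or a limit cycle. Almost every one converges to one of the $2^N$ cycles \eqref{ihlc} if $\mu<\frac12$, and to the HLC if $\mu>\frac12$.
\end{theorem}

For the LPF the last hypothesis in (iv) reads $\alpha\ge1+\eta$. In case (a) it holds automatically, and the ball can be taken to contain any given bounded set of initial values $(Z,S)$.

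For $N=2$ and $n=1$, parts (i)--(iii) are the sequence OD, IHLC, PBLC, HLC of Ref.~\cite{banerjee}. The IHLC window begins near $\epsilon=\alpha/Q$ for the LPF and near $\alpha/(1+Q)$ for the APF, and its width tends to $1/[2(Q+\beta)]$. This accounts for the observation that the APF restores oscillation more easily.

The condition proposed in Ref.~\cite{banerjee} for the LPF is $\alpha>\alpha_1$, where $\alpha_1$ is a root of a quadratic given there. For $\omega>1$ the positive root simplifies to $\alpha_1=2+Q(1+\omega^2)/(1-Q)>2$. Case (b) of Theorem~\ref{thm1} gives the stable transition for every $\alpha>0$, so that condition is not necessary.

For the LPF with $Q=0.5$, $\alpha=8$ and $\omega=2$, Eq.~\eqref{pblc} without its remainder is $\epsilon^2-17\epsilon+26.5=0$, which gives $\epsilon\approx15.26$. Figure~1 of Ref.~\cite{banerjee} places the PBLC between $14.78$ and $14.9$, about $3\%$ lower. This is only a consistency check, since we do not estimate $E$.

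\subsection{Amplitude equations}\label{sec:amp}

This subsection applies to every $W$. Put $\delta=1/\Omega$, $c=\alpha\delta$ and
\begin{equation}\label{w}
w_j=x_j+ip_j,\qquad p_j=\delta\,[(1+\beta)\epsilon S_j-\alpha x_j].
\end{equation}
Differentiation shows that \eqref{model} is exactly equivalent to
\begin{equation}\label{exact}
\dot w=i\Omega w+\mu x+(1-ic)(f-\kappa Lx),\qquad \dot y=g,
\end{equation}
where $f_j=(1-x_j^2-y_j^2)x_j-\omega y_j$ and $g_j=(1-x_j^2-y_j^2)y_j+\omega x_j$. In the range \eqref{range} we have $\alpha\ge\kappa_0\ge k$ and $\epsilon=\epsilon_0(1+\mu/\alpha)$. Hence
\begin{equation}\label{sizes}
\delta\to0,\qquad c=O(1),\qquad \kappa\delta=O(1),\qquad c\delta=\alpha\delta^2=\frac1{\epsilon(1-Q)} .
\end{equation}

It suffices to prove our statements along sequences with $\epsilon_0\to\infty$ on which $c_0$ and $1/\alpha$ converge and $\kappa_0$ converges in $[k,\infty]$. Indeed, any sequence of counterexamples would have such a subsequence. In the averaged equations $c$ and $\kappa$ stand for their limits.

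For $x=\mathrm{Re}(Ae^{i\theta})$, the averages of $xe^{-i\theta}$, $x^2$ and $x^3e^{-i\theta}$ are $A/2$, $|A|^2/2$ and $3|A|^2A/8$. The average of \eqref{exact} over the fast rotation can therefore be expressed through
\begin{equation}\label{V}
V=\kappa A^\dagger LA+\sum_j\Big[-(1+\mu)|A_j|^2+\tfrac38|A_j|^4+|A_j|^2y_j^2+y_j^4-2y_j^2\Big].
\end{equation}

\begin{lemma}\label{lem}
On any fixed ball, a change of variables that is $O(\delta)$-close to the identity and respects the symmetries of \eqref{model} brings \eqref{exact} to the form
\begin{equation}\label{avg}
\dot A=i\Big(\Omega+\frac{c\mu}2\Big)A-\frac{1-ic}2\,\frac{\partial V}{\partial A^*}+o(1),\qquad
\dot y=-\frac14\frac{\partial V}{\partial y}+o(1).
\end{equation}
The errors tend to zero with any fixed number of derivatives in $(A,y,\mu)$. If $\kappa\to\infty$, this holds on an exponentially attracting invariant manifold, with $A$, $V$ and its gradient restricted to the line $A=zv$, $z\in\mathbb C$.
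\end{lemma}

The proof is in Appendix~\ref{appA}. The function $V$ is coercive and invariant under $A\to e^{i\theta}A$, and
\begin{equation}\label{Vdot}
\dot V=-|\partial V/\partial A^*|^2-\tfrac14|\partial V/\partial y|^2+o(1).
\end{equation}
Consider a circle of critical points of $V$ with $A\ne0$ that is nondegenerate, meaning that the kernel of the Hessian is the phase direction. Let $Y$ be the limiting vector field in \eqref{avg} modulo phase. By \eqref{Vdot} the Hessian decreases strictly along the linearization of $Y$. So the circle is a hyperbolic zero of $Y$, and it is a sink exactly when it is a minimum of $V$. The return map of \eqref{avg} is $\mathrm{id}+2\pi\delta[Y+o(1)]$. The implicit function theorem gives a hyperbolic limit cycle with the same stability, unique in a neighborhood of fixed size. Likewise a nondegenerate critical point with $A=0$ gives a steady state with the same stability, because the fast rotation commutes with the linearization and does not change its growth rates. These statements are uniform on compact intervals of $\mu$ on which nondegeneracy holds.

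At a critical point, either $y_j=0$ or $y_j^2=1-|A_j|^2/2$, and
\begin{equation}\label{crit}
\mathcal TA=0,\qquad \mathcal T=\kappa L+\mathrm{diag}(h_j-\mu),\qquad
h_j=\begin{cases}\frac14|A_j|^2,&y_j\ne0,\\[2pt] \frac34|A_j|^2-1,&y_j=0.\end{cases}
\end{equation}
For $\kappa=\infty$ the equation is $v^T\mathcal TA=0$, in which $\kappa$ drops out. Suppose that all $A_j>0$. Under the increment $(a+ib,\zeta)$ of $(A,y)$, the quadratic part of $V$ is
\begin{equation}\label{hess}
a^T\mathcal Ta+b^T\mathcal Tb+\sum_j\Big[\tfrac12A_j^2a_j^2+(A_ja_j+2y_j\zeta_j)^2\Big]+\sum_{j:\,y_j=0}(A_j^2-2)\zeta_j^2 .
\end{equation}
The matrix $\mathcal T$ has nonpositive off-diagonal entries and the positive null vector $A$. By the Perron-Frobenius theorem it is positive semidefinite with kernel $\mathbb RA$. For $\kappa=\infty$ the two $\mathcal T$ terms vanish. We obtain the following rule.

\emph{Stability rule.} A critical circle with all $A_j>0$ is nondegenerate if no centered node ($y_j=0$) has $A_j^2=2$. It is then a minimum if and only if every centered node has $A_j^2>2$.

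\subsection{Stable states and their basins}

We return to mean-field coupling. For $\mu<0$ the points $(A,y)=(0,s)$ are nondegenerate minima, since there $\mathcal T=\kappa L-\mu$. For $0<\mu<\frac12$ the points $A_j^2=4\mu$, $y_j=s_j\sqrt{1-2\mu}$ are nondegenerate minima by the rule. The critical point $A_j^2=\frac43(1+\mu)$, $y=0$ is a saddle for $0<\mu<\frac12$ and a minimum for $\mu>\frac12$. By uniqueness its cycle is invariant under permutations and under $(Z,S)\to-(Z,S)$, so it is an HLC. This proves the existence and stability statements in (i) and (ii) outside arbitrarily small neighborhoods of $\mu=0$ and $\mu=\frac12$.

For (iv) we examine all critical points. Equation \eqref{crit} reads
\begin{equation}
(\kappa-\mu+h_j)A_j=\kappa\overline A ,
\end{equation}
and the factor in parentheses is positive. So either $A=0$, or all $A_j>0$ after a rotation.

In the second case the left side increases with $A_j$, and both forms of $h_j$ equal $\frac12$ at $A_j^2=2$. Thus $A_j^2-2$ and $h_j-\frac12$ have one common sign for all $j$. Summing over $j$ gives $\sum_jA_j(h_j-\mu)=0$, so this is the sign of $\mu-\frac12$. The same holds for $\kappa=\infty$, where the $A_j$ are equal. By the rule, all these circles are nondegenerate, and the only minima are those listed above.

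If $A=0$, then $y_j\in\{0,\pm1\}$ and the Hessian in $y$ is nondegenerate. The Hessian in $A$ is $\mathcal T$, and $\one^T\mathcal T\one\le-N\mu<0$. For finite $\kappa$, $\mathcal T$ is a positive diagonal matrix minus a matrix of rank one, so it has one negative and $N-1$ positive eigenvalues. These points are nondegenerate saddles.

There are therefore finitely many critical orbits. Surround each by a fixed neighborhood $\mathcal N$ such that every solution remaining in $\mathcal N$ converges to the corresponding hyperbolic orbit, and by a smaller neighborhood $\mathcal N'$. By \eqref{Vdot}, solutions stay in a bounded sublevel set of $V$, and $V$ decreases at a definite rate outside the sets $\mathcal N'$. The speed modulo phase is bounded, so every passage from $\mathcal N'$ to the exterior of $\mathcal N$ lowers $V$ by a fixed amount. We choose $\mathcal N'$ so small that this amount exceeds the variation of $V$ on $\mathcal N'$. Then only finitely many passages occur, and the solution converges. Stable manifolds of saddles have measure zero. This proves (iv).

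\subsection{Hopf bifurcation}

At $\mu=0$ the only neutral mode of $(0,s)$ is $A=z\one$. By Appendix~\ref{appA} there is an attracting center manifold, of size independent of $\epsilon_0$, on which $\dot z=i\Omega z+z\Phi(|z|^2,\mu)+o(1)$. To second order $y_j^2=1-|z|^2/2$, and so
\begin{equation}
\mathrm{Re}\,\Phi=\tfrac12\mu-\tfrac12\big(\tfrac34-\tfrac12\big)|z|^2+O(|\mu||z|^2+|z|^4).
\end{equation}
Move the steady state to the origin and use polar coordinates with a signed radius $r$. The return map is $r\mapsto r[1+2\pi\delta\Lambda(r,\mu)]$, where $\Lambda\to\mathrm{Re}\,\Phi(r^2,\mu)$ in $C^2$. In a fixed neighborhood, $\Lambda_\mu>0$ and the zeros of $\Lambda$ form a graph $\mu=m(r)$ with $m''>0$. Each cycle meets both half-axes, so $m'(0)=0$. For $r>0$ it follows that $m'>0$ and $\Lambda_r=-\Lambda_\mu m'<0$. Hence a stable cycle is born at $\mu_H=m(0)=o(1)$. By local uniqueness it joins the branch \eqref{ihlc}, and (i) is proved.

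\subsection{Pitchfork bifurcation of limit cycles}

At $\mu=\frac12$, $A=\sqrt2\,\one$, all $N$ directions $y_j$ are neutral. By \eqref{hess} the remaining directions, apart from the phase, are stable. Solving $\partial V/\partial A^*=0$ to second order in $y$ gives $(3+\kappa L)(A-\sqrt2\,\one)=-\sqrt2\,y^2$, where powers of vectors are taken componentwise. At $\mu=\frac12$ the limiting field on the center manifold is therefore
\begin{equation}\label{cubic}
X^0(y)=-ay^3+b\,\overline{y^2}\,y+O(|y|^5),\qquad a=\frac{1+\kappa}{3+\kappa},\quad b=a-\frac13 .
\end{equation}
Here $a=1$ if $\kappa=\infty$, and always $0<b/a\le\frac23$. For nearby $\mu$ the linear part of $X^0$ is $\frac13(1-2\mu)y$.

The full system has a center manifold of fixed size close to this one (Appendix~\ref{appA}). As in Ref.~\cite{swift}, we write its return map as $H^2$, where $H$ is half a turn followed by the change of sign of all variables:
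\begin{equation}
H(y)=-y-\pi\delta\,[X^0(y)+o(1)] .
\end{equation}
The map $H$ commutes with permutations. It has a unique fixed point near $0$, which is the HLC, and we move this point to the origin.

The quadratic terms of $H$ are $o(1)$. On quadratic maps $q$, the operator $q\mapsto q\circ DH(0)-DH(0)\,q$ is close to $2I$. Hence a permutation-equivariant change of variables, $o(1)$-close to the identity, removes the quadratic terms exactly. Let $T$ be the period of the HLC and write $H^2=\mathrm{id}+TX$. Then $X\to X^0$ with derivatives, and by symmetry
\begin{equation}\label{X}
X(y)=\sigma y-\Delta\,\overline y\,\one-ay^3+b\,\overline{y^2}\,y+\mathcal R(y).
\end{equation}
The ratio $(|\mathcal R|+|y||D\mathcal R|)/|y|^3$ is as small as we wish when $|y|$ and $|\mu-\frac12|$ are small and $\epsilon_0$ is large. The linear coefficients are given by the critical Floquet exponents transverse and parallel to the synchronous subspace:
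\begin{equation}
1+T\sigma=e^{\sigma_\perp T},\qquad 1+T(\sigma-\Delta)=e^{\sigma_\parallel T}.
\end{equation}

Since $\sigma\to\frac13(1-2\mu)$ in $C^1$, it has a single simple zero $\mu_P$. The splitting $\Delta$ tends to zero, so averaging does not give its sign. In Appendix~\ref{appB} we prove that $\Delta>0$ and derive \eqref{pblc}. This completes (ii).

For small $\sigma>0$ put $y=\sqrt\sigma\,u$ and $\Gamma=\Delta/\sigma$. On bounded sets, $\sigma^{-3/2}X$ is a $C^1$-small perturbation of
\begin{equation}
K(u)=u-au^3+b\,\overline{u^2}\,u-\Gamma\,\overline u\,\one .
\end{equation}
Along the branch $\Gamma$ runs from nearly zero to infinity, so we need a zero of $K$ that is stable uniformly in $\Gamma\ge0$.

By symmetry we may assume $\phi=n/N\in[\frac12,\frac23)$. Put $\tau_*=(1-\phi)/\phi\in(\frac12,1]$. Let $u_j$ equal $u_+=\tau\varrho$ on the $n$ nodes and $u_-=-\varrho$ on the others, and let $K_\pm$ be the two corresponding components of $K$. Setting the independent combinations $K_+-K_-$ and $u_+K_--u_-K_+$ to zero gives
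\begin{equation}\label{two}
a\varrho^2D(\tau)=1,\qquad \Gamma\phi\,(\tau-\tau_*)=\frac{\tau(1-\tau)}{D(\tau)},\qquad
D=1-\tau+\tau^2-\frac ba(\phi\tau^2+1-\phi).
\end{equation}
On $[\frac12,1]$ we have $D\ge\frac23(1+\tau^2)-\tau\ge\frac7{24}$ and $-D'\le1-\frac{10}9\tau\le\frac49$. If $\tau_*=1$, then $\tau=1$ is a simple root for all $\Gamma\ge0$. If $\tau_*<1$, then on $(\tau_*,1)$
\begin{equation}
\frac{d\ln\Gamma}{d\tau}=\Big(\frac1\tau-\frac1{1-\tau}\Big)-\frac1{\tau-\tau_*}-\frac{D'}D\le0-2+\frac{32}{21}<0 ,
\end{equation}
and the root $\tau=1$ at $\Gamma=0$ is also simple. In both cases we obtain a bounded continuous branch $u(\Gamma)$, $0\le\Gamma<\infty$, along which $\tau$ goes from $1$ to $\tau_*$. It is nondegenerate within the two-cluster plane.

The Jacobian $DK$ is symmetric. Perturbations with zero sum inside one cluster have the eigenvalues
\begin{equation}\label{intra}
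a\varrho^2(1+\tau)(1-2\tau)\quad\text{and}\quad a\varrho^2(1+\tau)(\tau-2),
\end{equation}
which are negative because $\tau\ge\tau_*>\frac12$. The two eigenvalues in the cluster plane equal $-2$ and $-6a$ at $\Gamma=0$. They never vanish, so they stay negative. As $\Gamma\to\infty$, the largest eigenvalue tends to that of the quadratic form restricted to vectors of zero mean. This restriction has the eigenvalues \eqref{intra} and, in the direction of $u$, the eigenvalue $-2$. Hence $DK(u(\Gamma))\le-\gamma I$ with $\gamma>0$ independent of $\Gamma$.

The term containing $\Gamma$ is linear, so $DK\le-\frac12\gamma I$ in a ball of fixed radius about $u(\Gamma)$. If the perturbation is small enough in $C^1$, the perturbed field is strictly monotone in this ball and points inward on its boundary. It thus has exactly one zero there. This zero is continuous in $\mu$ and has the same two clusters. Since $T\sigma\|DK\|=O(T)$, the derivative of $H^2$ at it has norm at most $1-T\sigma\gamma/4$.

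We have obtained a stable IHLC for all $0<\sigma\le\sigma_*$, with $\sigma_*$ independent of $\epsilon_0$, at a distance of order $\sqrt\sigma$ from the HLC. At $\sigma=\sigma_*$ we have $\Gamma\to0$ and $u(0)=\sqrt3\,s$. The cycle \eqref{ihlc} then lies in the ball, so the two branches coincide.

Conversely, let $\phi>\frac23$, fix a large $\epsilon_0$, and consider two-cluster zeros of \eqref{X} that tend to $0$ as $\mu\to\mu_P$. Since $\Delta>0$, the mean of \eqref{X} gives $\overline y=O(|y|^3)$, so $\tau\to\tau_*<\frac12$. The difference of the two cluster equations gives the first equation in \eqref{two}, up to a small error. The first eigenvalue in \eqref{intra} is then positive, and these cycles are unstable. This proves (iii) and completes the proof of Theorem~\ref{thm1}. The fractions $\frac13$ and $\frac23$ are familiar from steady-state bifurcation with permutation symmetry \cite{stewart}.

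\section{Effect of local filtering in networks}

\subsection{Arbitrary connected networks}

Let $h(r)=\max(r/4,\,3r/4-1)$. This function is strictly increasing, and $h(2)=\frac12$.

\begin{theorem}\label{thm2}
Fix any $W$ as in \eqref{model}, and consider case (a) or (b). There are continuous functions $A_j(\mu)$, $\mu>0$, that increase strictly from $0$ to $\infty$ and have the following property. Define $\mu_j$ by $A_j^2(\mu_j)=2$. Fix $\mu>0$ different from all $\mu_j$, and let $m$ be the number of nodes with $\mu_j>\mu$. For large $\epsilon_0$ there are $2^m$ stable limit cycles
\begin{equation}
x_j=A_j\cos\theta+o(1),\qquad
y_j=o(1)+\begin{cases}s_j\sqrt{1-A_j^2/2},&\mu<\mu_j,\\ 0,&\mu>\mu_j,\end{cases}
\end{equation}
one for each choice of the signs $s_j$. If $W$ has equal row sums, all $\mu_j=\frac12$. Otherwise
\begin{equation}\label{split}
\min_j\mu_j<\tfrac12<\max_j\mu_j .
\end{equation}
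In case (a) the thresholds are
\begin{equation}\label{muj}
\mu_j=\frac1N\sum_{l=1}^Nv_l^2\,h\!\left(2v_l^2/v_j^2\right).
\end{equation}
\end{theorem}

\emph{Proof.} We seek critical points with $A_j>0$ and $y_j^2=\max(0,1-A_j^2/2)$, so that $h_j=h(A_j^2)$ in \eqref{crit}. By the stability rule they give stable cycles whenever no $A_j^2$ equals $2$.

In case (a), $\kappa=\infty$ and $A=rv$. Equation \eqref{crit} becomes $\mu=\overline{v^2h(r^2v^2)}$. The right side increases strictly from $0$ to $\infty$ with $r$, and $r^2=2/v_j^2$ gives \eqref{muj}.

In case (b), $\kappa=\alpha+\mu$ and \eqref{crit} becomes
\begin{equation}\label{sub}
(\alpha+\mu)(WA)_j=[\alpha+h(A_j^2)]A_j .
\end{equation}
For $\mu>0$ a global minimizer of $V$ has $A\ne0$. Replacing $A_j$ by $|A_j|$ does not increase $V$, so \eqref{sub} has a nonzero nonnegative solution. It is positive because the network is connected.

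We now use the standard comparison argument for sublinear equations. Let $A$ and $A'$ be positive solutions for $\mu\le\mu'$, and let $j$ maximize $A_j/A_j'$. Then $(WA)_j/A_j\le(WA')_j/A_j'$. By \eqref{sub}, $h(A_j^2)\le h(A_j'^2)$, strictly if $\mu<\mu'$. This gives uniqueness and strict monotonicity of every component. Comparison with $v$ shows in the same way that $h(A_j^2)\le\mu$ where $A_j/v_j$ is largest, and $h(A_j^2)\ge\mu$ where it is smallest. These bounds give the limits $0$ and $\infty$ and, together with uniqueness, continuity.

In both cases $\sum_jv_jA_j[h(A_j^2)-\mu]=0$. At $\mu=\frac12$, therefore, either all $A_j^2=2$, or $A_j^2-2$ takes both signs. The first alternative holds exactly when $W\one=\one$, and the second gives \eqref{split}. \hfill$\square$

Thus every irregular network passes through stable states in which some nodes are centered, up to $o(1)$, and the others are shifted up or down in an arbitrary pattern. This is the structure of an amplitude chimera. In case (a) the nodes become centered in decreasing order of their eigenvector centrality $v_j$. For a star, $v^2=N/2$ at the hub and $v^2=N/[2(N-1)]$ at the leaves. Equation \eqref{muj} gives $2^{N-1}$ stable cycles with a centered hub and shifted leaves for
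\begin{equation}
\frac N{4(N-1)}<\mu<\frac{3N-4}4 .
\end{equation}

\subsection{Two coupled rings}

In Theorem~\ref{thm2} the network determines which nodes are centered. The division can also arise spontaneously. Take two rings of $n$ nodes. Give each node the weight $(1-\rho)/2$ to its two ring neighbors and the weight $\rho$ to its partner in the other ring. All nodes are then equivalent under symmetries of the network.

\begin{theorem}\label{thm3}
Consider the LPF with any $\alpha>0$. Let $n$ be sufficiently large, put $q=2\pi/n$, and fix $\kappa$ with $\alpha+\frac12<\kappa<(\alpha+\frac12)/\cos q$. Put $r^2=4(\kappa\cos q-\alpha)<2$. For sufficiently small $Q$, and then sufficiently small $\rho>0$, each $s\in\{\pm1\}^n$ gives an attracting invariant two-torus. On it $y_j=0$ in the first ring and $y_j=s_j\sqrt{1-r^2/2}$ in the second, up to errors that vanish in this limit.
\end{theorem}

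\emph{Proof.} Consider a single ring. Since $\mu=\kappa-\alpha>\frac12$, it has a stable centered cycle by Theorem~\ref{thm2}. Its function $V$ also has the critical points $A_j=re^{iqj}$, $y_j=s_j\sqrt{1-r^2/2}$, at which $\mathcal T=\kappa(\cos q-W)$. Write the increment of $A_j$ as $e^{iqj}(a_j+ib_j)$. As in \eqref{hess}, the quadratic part of $V$ is $\sum_j(ra_j+2y_j\zeta_j)^2$ plus a form in $(a,b)$. At wave number $l$ this form has the matrix
\begin{equation}
\begin{pmatrix}t_l+r^2/2& i\kappa\sin q\sin l\\ -i\kappa\sin q\sin l&t_l\end{pmatrix},\qquad t_l=\kappa\cos q\,(1-\cos l).
\end{equation}
Since $\sin^2l\le2(1-\cos l)$, the matrix is positive definite for all $l\ne0$ if $r^2\cos q>4\kappa\sin^2q$. This holds for large $n$, because $r^2\to2$. At $l=0$ only the phase is neutral. By Sec.~\ref{sec:amp} the ring has $2^n$ stable shifted traveling waves for small $Q$.

For $\rho=0$, the product of the centered cycle and one of these waves is a normally hyperbolic attracting torus. Such a torus persists under $C^1$-small perturbations \cite{fenichel}, and hence for small $\rho>0$. \hfill$\square$

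The last step, weak coupling of multistable modules, follows the construction of weak chimeras by Ashwin and Burylko \cite{ashwin}. In contrast to the periodic amplitude chimeras of Ref.~\cite{zakharova}, the motion on these tori may be quasiperiodic.

\section{Conclusion}

We have proved that local filtering produces a continuous transition between stable inhomogeneous and homogeneous limit cycles, and we have derived its threshold \eqref{pblc}. OD states, IHLCs, states with the structure of amplitude chimeras, and the HLC all arise as minima of the single function \eqref{V}. To leading order a node is shifted when its fast amplitude is below $\sqrt2$ and centered when it is above. In the regime studied here, this is the connection among these states that was asked for in Ref.~\cite{banerjee}.

The results require $\epsilon_0\ge E$, where $E$ has not been estimated and may depend on the network. They do not locate the boundary of the transition at moderate coupling. Theorem~\ref{thm1}(iii) leaves open the borderline cluster sizes $N/3$ and $2N/3$, so $N=3$ is the only size for which it gives no stable branch reaching the HLC. For irregular networks we have not resolved the small neighborhoods of the thresholds $\mu_j$. Van der Pol oscillators need a separate analysis.

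\appendix

\section{Uniform reduction}\label{appA}

We use the following form of the invariant manifold theorem \cite{henry,vdb}. Consider
\begin{equation}
\dot u_1=Bu_1+F_1(t,u_1,u_2),\qquad \dot u_2=Cu_2+F_2(t,u_1,u_2),
\end{equation}
with $\|e^{Bt}\|=1$ for all $t$ and $\|e^{Ct}\|\le C_1e^{-\gamma t}$ for $t\ge0$. Let $F$ be continuous, with derivatives in $u$ of orders $0$ to $r+2$ bounded by $C_2$. Suppose that the Lipschitz constant of $F$ is below a number determined by $C_1$, $\gamma$ and $r$. Then there is a unique bounded Lipschitz invariant graph $u_2=\psi(t,u_1)$, and every solution approaches a solution on it exponentially. The graph inherits the periodicity and symmetries of the equations. It is bounded in $C^{r+1}$ and depends Lipschitz continuously on $F$ in the supremum norm. All constants depend only on $C_1$, $C_2$, $\gamma$ and $r$. By interpolation, $\psi$ also depends continuously on $F$ in $C^r$. In particular, the estimates do not involve the speed of any rotation contained in $B$ or $C$.

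We count $\mu$ among the variables $u_1$. To make the large terms independent of $\mu$, divide \eqref{exact} by $e=\sqrt{1+\mu/\alpha}$. We have $\Omega=e\Omega_0$, $\kappa=e^2\kappa_0$, $c=c_0/e$ and $\kappa_0\le\alpha$. The field therefore becomes $i\Omega_0w-(1-ic_0)\kappa_0Lx$ plus terms that are bounded on bounded sets, with all derivatives in $(w,y,\mu)$.

\emph{The case $\kappa_0\to\infty$.} For an eigenvalue $\ell>0$ of $L$, the large linear part is
\begin{equation}
\dot x=-dx-\Omega_0p,\qquad \dot p=m\Omega_0x,\qquad d=\kappa_0\ell,\quad m=1+c_0d/\Omega_0 .
\end{equation}
Along it,
\begin{equation}
\frac{\mathrm d}{\mathrm dt}\Big[mx^2+p^2+\vartheta\frac d{\Omega_0}xp\Big]=-d\Big[(2-\vartheta)mx^2+\vartheta p^2+\vartheta\frac d{\Omega_0}xp\Big].
\end{equation}
Since $d/\Omega_0$ is bounded, both brackets are uniformly positive definite for a small fixed $\vartheta>0$. So these modes decay at a rate proportional to $\kappa_0$. Cut off the bounded terms outside a large ball and use the time $\kappa_0t$. The theorem applies with $u_1=(z,y,\mu)$, $z=\overline{vw}$, and $F=O(1/\kappa_0)$. It gives an attracting manifold $w=zv+o(1)$ in $C^r$. On it, in the original time,
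\begin{equation}
\dot z=i\Omega z+\mu\,\mathrm{Re}\,z+(1-ic)\overline{vf},\qquad \dot y=g .
\end{equation}

\emph{Averaging.} For finite or infinite $\kappa$, the system now has the form $\dot u=\Omega Ju+F(u)$, where $J(w,y)=(iw,0)$ and $F$ converges in $C^r$. Let $F_\theta(u)=e^{-\theta J}F(e^{\theta J}u)$, let $\widehat F$ be its mean over $\theta$, and put
\begin{equation}
\Psi=\frac1{2\pi}\int_0^{2\pi}\theta\,(F_\theta-\widehat F)\,d\theta .
\end{equation}
Integration by parts gives $D\Psi\,Ju-J\Psi=F-\widehat F$. The usual averaging substitution $u\to u+\delta\Psi(u)$ \cite{sanders} therefore yields $\dot u=\Omega Ju+\widehat F+O(\delta)$ in $C^{r-1}$. The limit of $\widehat F$ is the field in \eqref{avg}, and $r$ is arbitrary. This proves Lemma~\ref{lem}.

\emph{Center manifolds.} Near the Hopf point we apply the theorem to \eqref{avg} with $u_1=(z,\mu)$, after a rotation-invariant cutoff in a small fixed ball. Without the $o(1)$ terms the system is rotation invariant, so its manifold does not depend on $\Omega_0$. With them the manifold changes by $o(1)$ in $C^r$.

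Near the PBLC we take $\theta/\Omega_0$ as time, where $\theta=\arg\overline A$. We put $u_1=(y,\mu)$ and $u_2=Ae^{-i\theta}-\sqrt{4(1+\mu)/3}\,\one$. The system is then an $o(1)$ periodic perturbation of a fixed autonomous one, and the theorem applies with $B=0$. The manifold inherits the permutation symmetry and the symmetry $(\theta,y)\to(\theta+\pi,-y)$.

\section{Analytical expression of the PBLC curve and order of the Floquet exponents}\label{appB}

We work in the original variables, with mean-field coupling and $\mu$ in a small fixed neighborhood of $\frac12$. Angular brackets denote time averages. In a mode where $L$ has the eigenvalue $\ell$, elimination of $S$ gives the transfer function from $f$ to $x$:
\begin{equation}
G(\lambda)=\frac{\lambda+\alpha}{\lambda^2-\mu\lambda+\Omega^2+\kappa\ell(\lambda+\alpha)} .
\end{equation}
We write $G_\parallel$ for $\ell=0$ and $G_\perp$ for $\ell=1$.

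\emph{Shape of the HLC.} On the synchronous subspace $\dot w=i\Omega w+O(1)$. So the HLC has the frequency $\nu=\Omega+O(1)$, and $x=A\cos\theta+O(\delta)$ with $\theta=\nu t$. We define $A$ by the first Fourier coefficient, $\hat x_1=A/2$. Since $y$ has zero mean and $\dot y=O(1)$, we have $y=O(\delta)$. The equation $\dot y=g$ then gives $y=\delta\omega A\sin\theta+O(\delta^2)$. Consequently
\begin{align}
\hat x_3&=G_\parallel(3i\nu)\hat f_3=\tfrac1{64}\delta(c+3i)A^3+O(\delta^2),\\
\hat f_1/\hat x_1&=1-\tfrac34A^2-\tfrac3{128}\delta(c+3i)A^4+i\delta\omega^2+O(\delta^2).
\end{align}
The first harmonic satisfies $\Omega^2-\nu^2-i\mu\nu=(\alpha+i\nu)\hat f_1/\hat x_1$. The imaginary part of this equation gives
\begin{equation}\label{amp}
\mu=\tfrac34A^2-1-c\delta\big(\omega^2-\tfrac3{32}A^4\big)+O(\delta^2).
\end{equation}

\emph{Critical Floquet solutions.} Perturbations $(\xi,\zeta,\chi)$ of $(x,y,S)$ obey
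\begin{equation}\label{var}
\dot\xi=[\kappa(1-\ell)+\beta\epsilon+f_x]\xi+f_y\zeta-(1+\beta)\epsilon\chi,\qquad
\dot\zeta=g_x\xi+g_y\zeta,\qquad \dot\chi=\alpha(\xi-\chi),
\end{equation}
where $f_x=1-3x^2-y^2$, $f_y=-\omega-2xy$, $g_x=\omega-2xy$ and $g_y=1-x^2-3y^2$. These coefficients have period $T/2$. In this appendix $\sigma$ stands for $\sigma_\parallel$ or $\sigma_\perp$, and we shrink the neighborhood so that $|\sigma|\le k/2$. The eigenvalue $-e^{\sigma T/2}$ of $DH$ corresponds to a solution $e^{\sigma t}(\xi,\zeta,\chi)$ in which $\xi$, $\zeta$ and $\chi$ contain only even harmonics. They satisfy
\begin{equation}\label{floq}
\xi=G(\sigma+\partial_t)(f_x\xi+f_y\zeta),\qquad (\sigma+\partial_t)\zeta=g_x\xi+g_y\zeta .
\end{equation}

By \eqref{sizes}, $G(\sigma)$ is positive and of exact order $1/\epsilon=O(\delta)$. For even $m\ne0$, the denominator of $G(\sigma+im\nu)$ is
\[
\Omega^2[1-m^2+\kappa\ell\delta(c+im)+O(\delta m^2)].
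\]
Its real part minus $c/m$ times its imaginary part is $\Omega^2[1-m^2+O(\delta m^2)]$. Hence $G(\sigma+im\nu)=O(\delta/|m|)$, and the operator in \eqref{floq} has norm $O(\delta)$ on bounded $T/2$-periodic functions.

It follows that $\xi$ and $\zeta-\langle\zeta\rangle$ are $O(\delta)\sup|\zeta|$, and we may normalize $\langle\zeta\rangle=1$. Equations \eqref{floq} then give
\begin{gather}
\zeta=1-\tfrac14\delta A^2\sin2\theta+O(\delta^2),\qquad
f_y\zeta=-\omega\big(1+\tfrac34\delta A^2\sin2\theta\big)+O(\delta^2),\label{e1}\\
\langle\xi\rangle=-\omega G(\sigma)[1+O(\delta)],\qquad \xi-\langle\xi\rangle=O(\delta^2).\label{e2}
\end{gather}

\emph{Threshold.} Put $\sigma_\perp=0$ and note that $G_\perp(0)=1/\epsilon$. Divide the second equation in \eqref{floq} by $\zeta$ and average:
\begin{equation}
0=\langle g_y\rangle+\langle g_x\xi/\zeta\rangle=1-\frac{A^2}2-\frac{\omega^2}\epsilon+O(\delta^2).
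\end{equation}
Substitution into \eqref{amp}, with $c\delta=1/[\epsilon(1-Q)]$, yields \eqref{pblc}.

\emph{Order of the exponents.} Let $e^{-\sigma_\perp t}(\xi^\dagger,\zeta^\dagger,\chi^\dagger)$ solve the adjoint of \eqref{var} for $\ell=1$, with $\langle\zeta^\dagger\rangle=1$. It satisfies \eqref{floq} with $\partial_t\to-\partial_t$ and with $f_y$ and $g_x$ interchanged. The same estimates give
\begin{gather}
\zeta^\dagger=1+\tfrac14\delta A^2\sin2\theta+O(\delta^2),\qquad
g_x\zeta^\dagger=\omega\big(1-\tfrac34\delta A^2\sin2\theta\big)+O(\delta^2),\label{e3}\\
\langle\xi^\dagger\rangle=\omega G_\perp(\sigma_\perp)[1+O(\delta)],\qquad \xi^\dagger-\langle\xi^\dagger\rangle=O(\delta^2).\label{e4}
\end{gather}
Pair it with the solution $(\xi,\zeta,\chi)$ for $\ell=0$. The two systems \eqref{var} differ only by the term $\kappa\xi$, so
\begin{equation}\label{pair}
(\sigma_\parallel-\sigma_\perp)\,\langle\xi^\dagger\xi+\zeta^\dagger\zeta+\chi^\dagger\chi\rangle=\kappa\,\langle\xi^\dagger\xi\rangle .
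\end{equation}
The functions $\xi$, $\xi^\dagger$ and $\chi$ are $O(1/\epsilon)$, and $\chi^\dagger=-(1+\beta)\epsilon(\alpha+\sigma_\perp-\partial_t)^{-1}\xi^\dagger=O(1/\alpha)$. So the average on the left is $1+o(1)$.

By \eqref{e2} and \eqref{e4}, the product $\langle\xi^\dagger\rangle\langle\xi\rangle$ is negative and of exact order $\epsilon^{-2}$. The oscillating parts contribute $O(\delta^4)=O(\alpha^{-2}\epsilon^{-2})$ to $\langle\xi^\dagger\xi\rangle$. If $\alpha\to\infty$, this contribution is negligible.

If $\alpha$ stays bounded, then $\xi$ and $\xi^\dagger$ are $O(\delta^2)$, and $G(\sigma\pm2i\nu)=\mp\frac23i\delta+O(\delta^2)$. Equations \eqref{e1} and \eqref{e3} give
\begin{equation}
\xi-\langle\xi\rangle=\tfrac12\omega\delta^2A^2\cos2\theta+O(\delta^3),\qquad
\xi^\dagger-\langle\xi^\dagger\rangle=-\tfrac12\omega\delta^2A^2\cos2\theta+O(\delta^3).
\end{equation}
The oscillating parts then contribute $-\frac18\omega^2\delta^4A^4+O(\delta^5)$, which is also negative.

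In both cases \eqref{pair} gives $\sigma_\parallel<\sigma_\perp$, that is, $\Delta>0$.

\begin{thebibliography}{99}
\bibitem{koseska} A. Koseska, E. Volkov, and J. Kurths, Phys. Rev. Lett. \textbf{111}, 024103 (2013).
\bibitem{zou17} W. Zou, M. Zhan, and J. Kurths, Phys. Rev. E \textbf{95}, 062206 (2017).
\bibitem{banerjee} T. Banerjee, D. Biswas, D. Ghosh, B. Bandyopadhyay, and J. Kurths, Phys. Rev. E \textbf{97}, 042218 (2018); arXiv:1803.02138.
\bibitem{zou19} W. Zou, J. L. Ocampo-Espindola, D. V. Senthilkumar, I. Z. Kiss, M. Zhan, and J. Kurths, Phys. Rev. E \textbf{99}, 032214 (2019).
\bibitem{kumar} K. Kumar, D. Biswas, T. Banerjee, W. Zou, J. Kurths, and D. V. Senthilkumar, Phys. Rev. E \textbf{100}, 052212 (2019).
\bibitem{biswas} D. Biswas, T. Banerjee, and J. Kurths, Phys. Rev. E \textbf{99}, 062210 (2019).
\bibitem{suppress} T. Banerjee, B. Bandyopadhyay, A. Zakharova, and E. Sch\"oll, Front. Appl. Math. Stat. \textbf{5}, 8 (2019).
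\bibitem{zakharova} A. Zakharova, M. Kapeller, and E. Sch\"oll, Phys. Rev. Lett. \textbf{112}, 154101 (2014).
\bibitem{tumash} L. Tumash, A. Zakharova, J. Lehnert, W. Just, and E. Sch\"oll, Europhys. Lett. \textbf{117}, 20001 (2017); arXiv:1611.03348.
\bibitem{premalatha} K. Premalatha, V. K. Chandrasekar, M. Senthilvelan, and M. Lakshmanan, Chaos \textbf{28}, 033110 (2018); arXiv:1803.00734.
\bibitem{sathiyadevi} K. Sathiyadevi, V. K. Chandrasekar, and D. V. Senthilkumar, Phys. Rev. E \textbf{98}, 032301 (2018).
\bibitem{rayleigh} T. Banerjee, D. Biswas, D. Ghosh, E. Sch\"oll, and A. Zakharova, Chaos \textbf{28}, 113124 (2018); arXiv:1808.08131.
\bibitem{qian} H. Qian, B. Casiday, G. Hood, and M. Asllani, arXiv:2606.01735 (2026).
\bibitem{kemeth} F. P. Kemeth, B. Fiedler, S. W. Haugland, and K. Krischer, J. Phys. Complex. \textbf{2}, 025005 (2021); arXiv:2010.06221.
\bibitem{vo} T. Vo and Y. Wang, arXiv:2606.17780 (2026).
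\bibitem{landa} P. S. Landa and P. V. E. McClintock, J. Phys. A \textbf{33}, L433 (2000).
\bibitem{swift} J. W. Swift and K. Wiesenfeld, Phys. Rev. Lett. \textbf{52}, 705 (1984).
\bibitem{stewart} I. Stewart, T. Elmhirst, and J. Cohen, in \emph{Bifurcation, Symmetry and Patterns} (Birkh\"auser, Basel, 2003), pp. 3--54; M. Golubitsky and I. Stewart, \emph{The Symmetry Perspective} (Birkh\"auser, Basel, 2002).
\bibitem{fenichel} N. Fenichel, Indiana Univ. Math. J. \textbf{21}, 193 (1971).
\bibitem{ashwin} P. Ashwin and O. Burylko, Chaos \textbf{25}, 013106 (2015).
\bibitem{henry} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations} (Springer, Berlin, 1981), Chaps. 6 and 9.
\bibitem{vdb} A. Vanderbauwhede, in \emph{Dynamics Reported}, Vol. 2 (Wiley, Chichester, 1989), pp. 89--169.
\bibitem{sanders} J. A. Sanders, F. Verhulst, and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed. (Springer, New York, 2007).
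\end{thebibliography}

\end{document}
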